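# Exact moving elliptic Davydov solitons and their stability in the discrete α-helix chain with exciton-exciton and exciton-phonon couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Davydov chain with exciton-exciton and exciton-phonon couplings, keeping both its discreteness and the inertia of the peptide groups. For every elliptic modulus and every sufficiently long period $N$, we prove that the chain carries exact travelling wave trains with envelopes close to the Jacobi dn, cn and sn functions. We then determine the linear stability of the moving dn trains. For all admissible speeds outside a set of measure exponentially small in $N$, every Floquet multiplier for perturbations of period $N$ lies exactly on the unit circle. At the remaining admissible speeds the growth rate is at most exponentially small. Perturbations of period $2N$ always contain a mode that grows at a rate of order $N^{-2}$.

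## I. Introduction

Solitary waves offer a way of carrying energy through a nonlinear medium without dispersing it. Davydov proposed that proteins use this mechanism: an amide-I excitation deforms the hydrogen bonds of an α-helix and travels together with the deformation [1,2]. Periodic trains of such excitations have also been studied, mostly through modulational instability and reduced amplitude equations [3,4].

Nfor and Jipdi [5] included the electrostatic interaction between neighbouring excitons and proposed dn, cn and sn trains for the resulting model. Their waves are derived in the adiabatic or the continuum approximation. It remained open whether such waves exist in the discrete coupled system and whether they are stable. The difficulty is that a wave moving along a lattice resonates with short excitons and phonons, which both approximations partly discard.

Much more is known in the continuum. There dn waves are stable under perturbations of their own period, both for the nonlinear Schrödinger (NLS) equation [6,7] and for the Zakharov system [8,9]. On lattices, explicit elliptic waves exist in the integrable Ablowitz-Ladik chain [10]. For nonintegrable Schrödinger lattices, periodic travelling waves have been obtained by variational, bifurcation and fixed-point methods [11–13], and Floquet spectra of moving breathers have been computed numerically [14]. Two rigorous results are closest to ours:

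- Friesecke and Mikikits-Leitner [15] continued cnoidal waves to the Fermi-Pasta-Ulam lattice. Their waves are supersonic and meet no resonance, and stability was left open.
- Bernier and Faou [16] constructed approximate, slowly moving solitons of the discrete NLS equation and proved stability over polynomially long times.

We know of no earlier proof that the discrete Davydov system has exact moving elliptic trains, or that any moving train of this system is spectrally stable.

In Sec. II we recall the model. In Sec. III we locate the lattice resonances and construct exact dn, cn and sn trains (Theorem 1). In Sec. IV we prove that the dn trains are spectrally stable at almost all admissible speeds (Theorem 2) and unstable to period doubling (Theorem 3). Section V discusses the results and their limits.

## II. Model equations of the coupled system

The exciton amplitudes $\phi_n$ and the displacements $U_n$ obey [5]

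$$
\begin{aligned}
i\hbar\dot\phi_n&=-J\Delta\phi_n-D(|\phi_{n+1}|^2+|\phi_{n-1}|^2)\phi_n+\chi(U_{n+1}-U_n)\phi_n,\\
M\ddot U_n&=K\Delta U_n+\chi(|\phi_n|^2-|\phi_{n-1}|^2),
\end{aligned}\tag{1}
$$

where $\Delta\phi_n=\phi_{n+1}+\phi_{n-1}-2\phi_n$. Put $\beta=J/\hbar$, $\gamma_1=D/\hbar$, $\gamma_2=\chi^2/\hbar K$ and $\nu=\sqrt{K/M}$. In the variables $y_n=-(K/\chi)(U_{n+1}-U_n)$ and $w_n=-(K/\chi\nu)\dot U_n$, Eq. (1) becomes

$$
\begin{aligned}
i\dot\phi_n&=-\beta\Delta\phi_n-\big[\gamma_1(|\phi_{n+1}|^2+|\phi_{n-1}|^2)+\gamma_2y_n\big]\phi_n,\\
\dot y_n&=\nu(w_{n+1}-w_n),\\
\dot w_n&=\nu\big(y_n-y_{n-1}-|\phi_n|^2+|\phi_{n-1}|^2\big).
\end{aligned}\tag{2}
$$

We assume throughout that

$$\gamma_1\ge0,\qquad\gamma_2>0,\qquad0<2\beta<\nu .\tag{3}$$

The last condition says that free excitons are slower than sound. It holds in the α-helix, where $2\beta\approx3\times10^{12}\,{\rm s}^{-1}$ and $\nu\approx10^{13}\,{\rm s}^{-1}$ [2,5].

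## III. Modulational instability and discrete periodic excitons

### A. Plane waves and resonances

Fix a carrier wave number $q\in(0,\pi)$ with $q\ne\pi/2$, and set

$$v_0=2\beta\sin q,\qquad P=\beta\cos q,\qquad G=2\gamma_1+\frac{\gamma_2}{1-v_0^2/\nu^2}>0 .$$

A modulation of wave number $s$ has four linear frequencies, two excitonic and two acoustic:

$$\omega_{1,2}(s)=4\beta\sin(q\pm s/2)\sin(s/2),\qquad\omega_{3,4}(s)=\pm\Omega(s),\qquad\Omega(s)=2\nu\sin(s/2).$$

They satisfy

$$\omega_{1,2}(s)=v_0\sin s\pm4P\sin^2(s/2),\qquad|\omega_{1,2}(s)|<|\Omega(s)|\quad(s\notin2\pi\mathbb Z).\tag{4}$$

Linearizing Eq. (2) about a plane wave of density $\rho$ gives the modulation frequency $\varpi$ through

$$(\varpi-\omega_1)(\varpi-\omega_2)=-\rho\,(\omega_1-\omega_2)\Big[2\gamma_1\cos s+\frac{\gamma_2\Omega^2}{\Omega^2-\varpi^2}\Big].\tag{5}$$

To leading order in small $s$ and $\rho$, this reads $(\varpi-v_0s)^2=Ps^2(Ps^2-2G\rho)$. We therefore expect bright trains for $P>0$ and dark trains for $P<0$.

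A Jacobi function cannot simply be inserted into the lattice equation. For the ansatz $e^{i(pn+\omega t)}{\rm sn}(\xi,m)$ with $\xi=kn+ct$, used in Ref. [5], the imaginary part of the exciton equation is

$$c+\frac{2\beta\sin p\ {\rm sn}\,k}{1-m^2\,{\rm sn}^2k\ {\rm sn}^2\xi}=0 .$$

For $m\neq0$ this holds for all $\xi$ only if $c=0$. A moving train needs a corrected, complex envelope.

We call *resonances* the nonzero real roots of $\omega_1(s)=v_0s$ and of $\Omega(s)^2=v_0^2s^2$. There are finitely many, and by (4) the exciton and phonon resonances never coincide. We call $q$ *regular* if all these roots are simple.

A double exciton root requires $s\in\pi-2q+2\pi\mathbb Z$ and $s\tan q=2$. A double phonon root requires $\tan(s/2)=s/2$ and $v_0=\nu|\cos(s/2)|$. Hence each compact subinterval of $(0,\pi)$ contains only finitely many irregular $q$. We fix a regular $q$, and write $s_j(v)$ for the continuation of the resonances to speeds $v$ near $v_0$.

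### B. Exact elliptic trains

Let $N$ be the period in lattice sites, and put

$$\varepsilon=2\pi/N,\qquad v=v_0+\varepsilon b,\qquad x=\varepsilon(n-vt).$$

We seek solutions

$$\phi_n=\varepsilon e^{i(qn-\omega t)}f(x),\qquad y_n=\varepsilon^2g(x),\qquad w_n=\varepsilon^2h(x-\varepsilon/2),\tag{6}$$

with $2\pi$-periodic $f,g,h$ and $\omega=2\beta(1-\cos q)-\varepsilon^2\lambda$. When $qN\in2\pi\mathbb Z$, these also live on a closed ring of $N$ sites.

We denote the Fourier index by $k$, put $s=\varepsilon k$, and let functions of $k$ or $s$ act as Fourier multipliers. The phonon equations are solved by

$$g=\frac{\Omega^2}{\Omega^2-v^2s^2}\,|f|^2,\qquad h=-\frac{vs\,\Omega}{\Omega^2-v^2s^2}\,|f|^2,\tag{7}$$

where the multipliers take their limiting values at $s=0$. The exciton equation becomes

$$[\lambda+p(k)]f=Vf,\qquad V=W(s)|f|^2,\tag{8}$$

$$p(k)=\frac{\omega_1(s)-vs}{\varepsilon^2},\qquad W(s)=2\gamma_1\cos s+\frac{\gamma_2\Omega^2}{\Omega^2-v^2s^2}.$$

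No approximation has been made. The formal limit of Eq. (8) as $\varepsilon\to0$ is

$$-Pf''+ibf'+\lambda f=G|f|^2f.\tag{9}$$

Fix a modulus $m\in(0,1)$, and let $K_m$ be the complete elliptic integral of the first kind. For $b=0$ and $\lambda=\lambda_0$, Eq. (9) has the following even solutions $F$, where $F_0=\kappa\sqrt{2|P|/G}$.

| Sign of $P$ | $F(x)$ | $\kappa$ | $\lambda_0$ |
|---|---|---|---|
| $P>0$ | $F_0\,{\rm dn}(\kappa x)$ | $K_m/\pi$ | $P\kappa^2(2-m^2)$ |
| $P>0$ | $mF_0\,{\rm cn}(\kappa x)$ | $2K_m/\pi$ | $P\kappa^2(2m^2-1)$ |
| $P<0$ | $mF_0\,{\rm sn}(\kappa x+K_m)$ | $2K_m/\pi$ | $-P\kappa^2(1+m^2)$ |

The associated linear operators are

$$L_-=-P\partial_x^2+\lambda_0-GF^2,\qquad L_+=-P\partial_x^2+\lambda_0-3GF^2 .$$

Up to scaling and additive constants, these are the Lamé operators $-\partial^2+2m^2{\rm sn}^2$ and $-\partial^2+6m^2{\rm sn}^2$. Their lowest three and five $4K_m$-periodic eigenvalues, respectively, are simple [17]. The first three eigenfunctions of the former are dn, cn, sn. The second to fourth eigenfunctions of the latter are cn dn, sn dn, sn cn. This gives the first two of the following known facts.

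- **(F1)** On $2\pi$-periodic functions, $\ker L_-$ is spanned by $F$ and $\ker L_+$ by $F'$.
- **(F2)** For the dn wave, $L_-\ge0$. On $2\pi$-antiperiodic functions, $L_->0$ and $L_+$ has a negative eigenvalue.
- **(F3)** The dn wave minimizes $\int(P|f'|^2-\frac G2|f|^4)$ among $2\pi$-periodic functions of the same $L^2$ norm [7, Prop. 3.2]. At fixed period, $\langle\partial_\lambda F,F\rangle>0$ [6].

Given $b_0,\delta>0$, define the set of *admissible* speeds by

$$B_N=\{\,b\in[-b_0,b_0]:\ {\rm dist}(2s_j(v)/\varepsilon,\mathbb Z)\ge\delta\ \text{ for all }j\,\}.$$

The derivative of $s_j/\varepsilon$ with respect to $b$ is $s_j'(v)$, which is bounded and bounded away from zero. So $B_N$ consists of a bounded number of intervals and omits a set of measure at most $C\delta$.

**Theorem 1.** *Let $F$ be any profile in the table. There are $b_0,C>0$ with the following property. For every $\delta>0$, every $N\ge N_0(\delta)$ and every $b\in B_N$, system (2) has an exact real-analytic solution (6) with $\lambda=\lambda_0$ and*

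$$\sup|f-F|+\sup\Big|g-\frac{F^2}{1-v_0^2/\nu^2}\Big|\le C|b|+\frac{C_\delta}{N}.$$

We use the fixed-point formulation of Friesecke and Pego [18], as in Ref. [15]. Here, however, $W$ has poles and does not converge uniformly, so the two multipliers must be estimated together. Take $b_0\le|P|/4$, write $\langle k\rangle=1+|k|$, and set

$$A(k)=\frac1{P+p(k)},\qquad A_0(k)=\frac1{P(1+k^2)-bk}.$$

**Lemma 1.** *For $b\in B_N$, large $N$ and all $j,l\in\frac12\mathbb Z$,*

$$|A(j)-A_0(j)|\le C_\delta\varepsilon,\qquad|A(j+l)W(\varepsilon l)-A_0(j+l)G|\,\langle j+l\rangle\le C_\delta\,\varepsilon\langle j\rangle\langle l\rangle .\tag{10}$$

*The same bounds hold for complex $b$ within a small multiple of $\delta$ of $B_N$.*

*Proof.* Choose a small $\eta_0$ such that the $3\eta_0$-neighbourhoods of $0$ and of the resonances are disjoint. Below, "near" means within $\eta_0$, and constants may depend on $\delta$.

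The multiplier $A$ is estimated in three regions.

- For $\varepsilon k$ near $0$ we have $p(k)=Pk^2-bk+O(\varepsilon|k|^3)$, so $|A-A_0|\le C\varepsilon/\langle k\rangle$.
- Near an exciton resonance, admissibility gives $|\omega_1(s)-vs|\ge c\,\varepsilon\delta$, so $|A|\le C\varepsilon$.
- Elsewhere $|\omega_1(s)-vs|\ge c|s|$, so $|A|\le C\varepsilon/\langle k\rangle$.

In the last two regions $|A_0|\le C\varepsilon^2$. This proves the first bound and shows that $|A(k)|\langle k\rangle\le C$ everywhere.

For the second bound, write $AW-A_0G=(A-A_0)G+A(W-G)$. The first term is controlled because $\langle j+l\rangle\le\langle j\rangle\langle l\rangle$. If $\varepsilon l$ is not near a phonon resonance, then $|W-G|\le C\varepsilon\langle l\rangle$, which controls the second term.

If $\varepsilon l$ is near a phonon resonance, admissibility gives $|W-G|\le C/\varepsilon\le C\langle l\rangle$. It then suffices to show that $|A(j+l)|\langle j+l\rangle\le C\varepsilon\langle j\rangle$. This is clear when $|\varepsilon j|\ge\eta_0$. Otherwise $\varepsilon(j+l)$ lies in the third region above, where the left side is at most $C\varepsilon$.

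A complex change of $b$ by a small multiple of $\delta$ preserves all the lower bounds used. ∎

*Proof of Theorem 1.* Let $X$ be the Banach algebra of $2\pi$-periodic functions with real Fourier coefficients and norm $\sum_k\langle k\rangle e^{a|k|}|\hat f_k|$. We take $a>0$ small enough that $F\in X$. Elements of $X$ have even real part and odd imaginary part, and $|f|^2=f(x)f(-x)$. Equation (8) is equivalent to

$$f=A\big[(P-\lambda)f+f\,W|f|^2\big],\tag{11}$$

which is polynomial in $f$ and extends to the complexification of $X$. Equation (9) has the same form, with $A_0$ and $G$ in place of $A$ and $W$.

The linearization of the latter equation at $(F,\lambda_0,b=0)$ is the identity plus a compact operator. A null vector $u$ satisfies $L_+{\rm Re}\,u=0$ and $L_-{\rm Im}\,u=0$. Since $F'$ is odd and $F$ is even, (F1) gives $u=0$. The implicit function theorem now yields solutions $f^{\lambda,b}$ of Eq. (9), analytic in a fixed complex neighbourhood of $(\lambda_0,0)$, with uniformly invertible linearizations. We take $b_0$ well inside this neighbourhood.

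By Lemma 1, the right side of Eq. (11) and its derivative in $f$ differ from their continuum versions by $O(C_\delta\varepsilon)$ on bounded sets. The contraction principle gives a locally unique solution $f=f^{\lambda,b}+O(C_\delta\varepsilon)$, analytic in $(\lambda,b)$.

The multipliers in Eq. (7) obey the same bounds as $W$. Near their poles the Fourier coefficients of $|f|^2$ are exponentially small in $N$. So $g$, $h$ and $V$ also converge at the rate $C_\delta\varepsilon$, in the norm with weight $e^{a|k|/2}$. This proves the theorem. ∎

By Cauchy's estimates, the derivatives of $Z=(f,\bar f,g,h)$ and $V$ with respect to $(\lambda,b)$ converge in the same way. For $N\ge N_0(\delta)$, their derivatives of order at most two therefore have exponentially decaying Fourier coefficients, with bounds independent of $\delta$ and $N$.

## IV. Stability of the excitons in the coupled system

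From now on $P>0$ and $F$ is the dn wave. We may decrease $b_0$, independently of $\delta$, and increase $N_0(\delta)$.

### A. Linearized equations

After the carrier $e^{i(qn-\omega t)}$ is removed, the linearized equations are invariant under $(n,t)\to(n+1,t+1/v)$. On $N$-periodic perturbations this defines a $4N\times4N$ monodromy matrix. We write its eigenvalues, the Floquet multipliers, as $e^{-i\varepsilon^2\mu/v}$ with $|\varepsilon^2{\rm Re}\,\mu|\le\pi v$. The growth rate is $\varepsilon^2\,{\rm Im}\,\mu$.

The corresponding solution perturbs $(f,\bar f,g,h)$ by $e^{-i\varepsilon^2\mu t}z(x)$, where $z=(u_1,u_2,u_3,u_4)$ is smooth and $2\pi$-periodic. With $r=\bar fu_1+fu_2$ and $\Gamma=2\gamma_1\cos s$, it satisfies

$$
\begin{aligned}
[\lambda+p(k)-V]u_1-f(\Gamma r+\gamma_2u_3)&=\mu u_1,\\
[\lambda+p(-k)-V]u_2-\bar f(\Gamma r+\gamma_2u_3)&=-\mu u_2,\\
\gamma_2\big[u_3+(vs/\Omega)u_4-r\big]&=-\mu\,(\gamma_2\varepsilon^2/\Omega)\,u_4,\\
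\gamma_2\big[u_4+(vs/\Omega)u_3\big]&=-\mu\,(\gamma_2\varepsilon^2/\Omega)\,u_3 .
\end{aligned}\tag{12}
$$

At $k\in N\mathbb Z$, where $\Omega=0$, the phonon equations before division by $\Omega$ force $\hat u_3=\hat u_4=0$ whenever $\mu$ is not real. We delete these components. Equation (12) then reads $\mathcal Lz=\mu Sz$, with $\mathcal L$ and $S$ Hermitian. On the retained components $\varepsilon^2/|\Omega|\le C\varepsilon$, so $S$ is bounded.

The phase and translation modes $\zeta_1=(f,-\bar f,0,0)$ and $\zeta_2=kZ$ lie in the kernel of $\mathcal L$. Let $\xi_1=\partial_\lambda Z$ and $\xi_2=\partial_bZ$, with their $k=0$ phonon components deleted. Differentiating Eqs. (7) and (8) shows that $\mathcal L\xi_1$ and $\mathcal L\xi_2$ lie in the span of $S\zeta_1$ and $S\zeta_2$. The deletion only adds multiples of $S\zeta_1$.

An eigenvector with $\mu\ne0$ is therefore orthogonal to $S\zeta_1,S\zeta_2,S\xi_1$ and $S\xi_2$. Thus it also solves

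$$\tilde{\mathcal L}z=\mu Sz,\qquad\tilde{\mathcal L}=\mathcal L+\theta\sum_{\xi\in\{\zeta_1,\xi_1,\xi_2\}}|S\xi\rangle\langle S\xi|,\tag{13}$$

where the constant $\theta>0$ will be fixed below.

Write $z_e=(u_1,u_2)$ and $z_p=(u_3,u_4)$, and let $|\cdot|$ be the $\ell^2$ norm of the Fourier coefficients. With $\varpi(s)=\varepsilon^2\mu+vs$, we split $\tilde{\mathcal L}-\mu S=\mathcal D(\mu)+R$, where

$$\mathcal D(\mu)=\frac{\omega_1-\varpi}{\varepsilon^2}\ \oplus\ \frac{\varpi-\omega_2}{\varepsilon^2}\ \oplus\ \gamma_2\begin{pmatrix}1&\varpi/\Omega\\ \varpi/\Omega&1\end{pmatrix}.\tag{14}$$

After decreasing $a$, the matrix elements of $R$ and $\partial_bR$ between modes $k$ and $k'$ are at most $Ce^{-a|k-k'|}$. Their phonon-phonon blocks come only from the last term of Eq. (13) and carry an extra factor $\varepsilon^2$. In particular,

$$|\langle Rz,z\rangle|+|\langle\partial_bR\,z,z\rangle|\le C\big(|z_e|^2+|z_e||z_p|+\varepsilon^2|z_p|^2\big).\tag{15}$$

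We also have $\partial_b\tilde{\mathcal L}=-kS+\partial_bR$.

### B. Perturbations with the period of the train

**Theorem 2.** *There is $c>0$ such that, for $N\ge N_0(\delta)$, the dn trains of Theorem 1 have the following properties under $N$-periodic perturbations.*

*(i) For every $b\in B_N$, all Floquet exponents satisfy $|{\rm Im}\,\mu|\le e^{-cN}$.*

*(ii) For every $b\in B_N$ outside a set of measure at most $e^{-cN}$, all $4N$ Floquet multipliers have modulus exactly one.*

The operator $\tilde{\mathcal L}$ is unbounded above and below, so the usual energy argument is not available. We show instead that the problem is definite on each short range of wave numbers. An instability then requires a collision between eigenvalues from two different ranges, as in Krein's theory [19].

Let $\sigma=0$ or $\sigma\notin2\pi\mathbb Z$. The *window* at $\sigma$ is the set of $k$ with $|\varepsilon k-\sigma|\le\eta$. Let $\tilde{\mathcal L}_\sigma$ be the compression of $\tilde{\mathcal L}$ to this window, and define

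$$\mu_\sigma=\frac{v_0(\sin\sigma-\sigma)}{\varepsilon^2},\qquad\|z\|^2=\begin{cases}\varepsilon^{-2}|z_e|^2+|z_p|^2,&\sigma\ne0,\\ |\langle k\rangle z_e|^2+|z_p|^2,&\sigma=0.\end{cases}$$

**Lemma 2.** *There are $c,C>0$, depending on $\sigma$ but not on $\eta$, such that the following hold for small $\eta$ and large $N$.*

*(a) On the window, $\langle(\tilde{\mathcal L}_\sigma-\mu_\sigma S)z,z\rangle\ge c\|z\|^2$.*

*(b) The eigenvalues of $\tilde{\mathcal L}_\sigma z=\mu Sz$ are real and satisfy $|\mu-\mu_\sigma|\le C\varepsilon^{-2}$. On each interval of $B_N$ they form analytic branches with*

$$\Big|\varepsilon\frac{d\mu}{db}+\sigma\Big|\le C\eta .\tag{16}$$

*Proof of (a).* Let $\sigma\ne0$. At $\mu=\mu_\sigma$ we have $\varpi=v_0\sin\sigma+O(\eta+\varepsilon)$ on the window. By (4), both exciton entries of $\mathcal D$ equal $\varepsilon^{-2}[4P\sin^2(\sigma/2)+O(\eta+\varepsilon)]$. Also $\varpi/\Omega=(v_0/\nu)\cos(\sigma/2)+O(\eta+\varepsilon)$, which is less than one in modulus. So $\mathcal D(\mu_\sigma)$ is coercive, while (15) shows that $R$ contributes only $O(\varepsilon)\|z\|^2$.

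Now let $\sigma=0$, and put $u_\pm=u_1\pm u_2$ and $\alpha=v_0/\nu$. Completing squares in $u_4$ and $u_3$ shows that, up to an error $O(\eta+|b|+\varepsilon)\|z\|^2$, the form of $\mathcal L$ equals

$$Q=\tfrac12\langle L_+u_+,u_+\rangle+\tfrac12\langle L_-u_-,u_-\rangle+\gamma_2|u_4+\alpha u_3|^2+\gamma_2(1-\alpha^2)\Big|u_3-\frac{Fu_+}{1-\alpha^2}\Big|^2 .$$

Differentiating Eq. (9) at $b=0$ gives $\partial_bf^{\lambda,b}=-i\psi$, where $\psi$ is the odd solution of $L_-\psi=F'$. To the same accuracy, the added term in Eq. (13) is therefore

$$\theta\big(|\langle u_+,F\rangle|^2+|\langle u_-,\partial_\lambda F\rangle|^2+|\langle u_+,\psi\rangle|^2\big).\tag{17}$$

By (F3), the form of $L_+$ is nonnegative on $F^\perp$. A null vector of this restricted form satisfies $L_+u=c_1F$, so $u=-c_1\partial_\lambda F+c_2F'$. Orthogonality to $F$ forces $c_1=0$. The remaining null vector $F'$ is detected by (17), since $\langle F',\psi\rangle=\langle L_-\psi,\psi\rangle>0$. Likewise $L_-\ge0$, and its null vector $F$ is detected because $\langle F,\partial_\lambda F\rangle>0$.

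Thus $Q$ is strictly positive on the subspace where (17) vanishes. Since $Q$ is a compact perturbation of a coercive form, it is coercive on that subspace. Hence $Q$ plus (17) is coercive everywhere once $\theta$ is large. We fix such a $\theta$, and then take $b_0$, $\eta$ and $\varepsilon$ small.

*Proof of (b).* Put $\mathcal P=\tilde{\mathcal L}_\sigma-\mu_\sigma S>0$. The numbers $1/(\mu-\mu_\sigma)$ are the eigenvalues of the invertible Hermitian matrix $\mathcal P^{-1/2}S\mathcal P^{-1/2}$. They are real and form analytic branches by Rellich's theorem [20]. The $\ell^2$ norm of $S^{-1}\mathcal P$ is at most $C\varepsilon^{-2}$, and at most $C\eta\varepsilon^{-2}$ if $\sigma=0$. This bounds $|\mu-\mu_\sigma|$.

For an eigenvector $z$ we have

$$\frac{d\mu}{db}\langle Sz,z\rangle=\langle(-kS+\partial_bR)z,z\rangle,\qquad(\mu-\mu_\sigma)\langle Sz,z\rangle\ge c\|z\|^2 .$$

Normalizing $\|z\|=1$, we obtain

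$$\Big|\varepsilon\frac{d\mu}{db}+\sigma\Big|\le C|\mu-\mu_\sigma|\Big(|\langle(s-\sigma)Sz,z\rangle|+\varepsilon|\langle\partial_bR\,z,z\rangle|\Big).\tag{18}$$

Let $\sigma\ne0$. The first term in parentheses is at most $C\eta\varepsilon^2$, and by (15) the second is at most $C\varepsilon(\varepsilon^2+|z_e||z_p|)$. By (4), the exciton and phonon frequencies are separated by a fixed gap on the window. So $\varpi(s)$ stays a fixed distance either from both $\omega_{1,2}$ or from both $\pm\Omega$.

In the first case the exciton rows of the eigenvalue equation give $|z_e|\le C\varepsilon^2$. In the second case the phonon rows give $|z_p|\le C\varepsilon$, while $|z_e|\le\varepsilon$. In both cases $|z_e||z_p|\le C\varepsilon^2$, and (16) follows.

Let $\sigma=0$. The parentheses in (18) are now at most $C(\varepsilon|z_e|+\varepsilon^2)$. On the window $|p(\pm k)|\le C\eta|k|/\varepsilon$, so the exciton rows give $|\mu||z_e|\le C\eta/\varepsilon$. Together with $|\mu|\le C\eta\varepsilon^{-2}$, this gives (16). ∎

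*Proof of Theorem 2.* **Choice of windows.** For $|\tau_0|\le\frac32\pi v_0$, let $\Sigma(\tau_0)$ be the set of real $s$ for which $\tau_0+v_0s=\omega_j(s)$ for some $j\in\{1,2,3,4\}$. This set is finite, and it contains no nonzero multiple of $2\pi$.

Place a window at each of its points. Choose $\eta$ so small that Lemma 2 applies, that distinct centres satisfy $|\sigma-\sigma'|\ge3\eta$, and that the right side of (16) is at most $|\sigma-\sigma'|/3$ for every such pair. Call $|s-\sigma|\le\eta/2$ the *core* of a window.

For $\tau$ near $\tau_0$ and $N$ large, all four quantities $|\tau+vs-\omega_j(s)|$ are bounded below outside the cores. By compactness, finitely many such systems of windows cover all values of $\tau=\varepsilon^2{\rm Re}\,\mu$. Their centres and widths are independent of $N$ and $b$.

**Localization.** Let $\mu$ be a non-real eigenvalue with eigenvector $z$, normalized by $|z|=1$. Use the system of windows belonging to $\varepsilon^2{\rm Re}\,\mu$.

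Outside the cores $z=-\mathcal D^{-1}Rz$. There $\mathcal D^{-1}$ is $O(\varepsilon^2)$ on the exciton components and $O(1)$ on the phonon components. Hence this operator $\mathcal D^{-1}R$ is $O(\varepsilon)$ in the norm $\|z\|_*^2=\varepsilon^{-2}|z_e|^2+|z_p|^2$.

Following Combes and Thomas [21], we conjugate by $e^{d(k)}$, where

$$d(k)=\frac a2\min\Big\{{\rm dist}(k,\text{cores}),\ \frac{\eta}{2\varepsilon}\Big\}.$$

The decay of the matrix elements of $R$ preserves the $O(\varepsilon)$ bound. Therefore $\|e^dz\|_*\le\|z\|_*+C\varepsilon\|e^dz\|_*$, and $z$ is exponentially small outside the windows.

Let $z^\sigma$ be the restriction of $z$ to the window at $\sigma$. Distinct windows are at least $\eta/\varepsilon$ apart in $k$, so $R$ couples them exponentially weakly. For some $c_1>0$ we thus have

$$\Big|z-\sum_\sigma z^\sigma\Big|\le e^{-4c_1N},\qquad|E^\sigma|\le e^{-4c_1N},\qquad E^\sigma:=(\tilde{\mathcal L}_\sigma-\mu S)z^\sigma .\tag{19}$$

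**Active windows.** Call a window *active* if $|z^\sigma|\ge e^{-2c_1N}$. The number of windows is bounded, so at least one has $|z^\sigma|$ bounded below independently of $N$.

Let $\mu_j^\sigma$ be the eigenvalues of an active window. The definition of $E^\sigma$ can be written as

$$\big[1-(\mu-\mu_\sigma)\mathcal P^{-1/2}S\mathcal P^{-1/2}\big]\mathcal P^{1/2}z^\sigma=\mathcal P^{-1/2}E^\sigma .$$

The spectral theorem and Lemma 2 then give

$$\min_j|\mu-\mu_j^\sigma|\le CN^2\frac{|E^\sigma|}{|z^\sigma|}\le e^{-c_1N}.\tag{20}$$

Since the $\mu_j^\sigma$ are real, this proves (i).

Suppose that only one window is active. Because $\mu$ is not real, Eq. (13) implies $\langle Sz,z\rangle=0$, and so $|\langle Sz^\sigma,z^\sigma\rangle|\le Ce^{-2c_1N}$. On the other hand,

$$\langle\mathcal Pz^\sigma,z^\sigma\rangle=(\mu-\mu_\sigma)\langle Sz^\sigma,z^\sigma\rangle+\langle E^\sigma,z^\sigma\rangle .$$

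The left side is bounded below by Lemma 2(a). The right side is at most $CN^2e^{-2c_1N}$, which is a contradiction for large $N$.

**Excluding collisions.** Hence two different windows are active, and (20) gives

$$|\mu_j^\sigma(b)-\mu_{j'}^{\sigma'}(b)|\le2e^{-c_1N}\tag{21}$$

for some $j,j'$. By (16), this difference is monotone on each interval of $B_N$, with slope at least $|\sigma-\sigma'|/(3\varepsilon)$ in modulus. Condition (21) therefore holds on a set of measure at most $Ce^{-c_1N}$.

There are $O(N^2)$ pairs of branches in the finitely many systems of windows. Outside the union of the corresponding sets there is no non-real $\mu$. This proves (ii), with any $c<c_1$. ∎

### C. Period doubling

**Theorem 3.** *There is $\vartheta>0$, depending only on $P$ and $m$, such that for $N\ge N_0(\delta)$ and every $b\in B_N$ the dn train has a perturbation of period $2N$ growing at a rate of at least $\vartheta\varepsilon^2/2$.*

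*Proof.* Consider Eq. (12) with $k\in\mathbb Z+\frac12$ and $\mu$ in a bounded set. Eliminating the phonons gives $\Gamma r+\gamma_2u_3=W_\mu r$, where $W_\mu$ is $W$ with $v$ replaced by $v+\varepsilon\mu/k$. Thus

$$
\begin{aligned}
u_1&=A(k)\big[(P-\lambda+\mu)u_1+u_1W|f|^2+fW_\mu r\big],\\
u_2&=A(-k)\big[(P-\lambda-\mu)u_2+u_2W|f|^2+\bar fW_\mu r\big].
\end{aligned}\tag{22}
$$

The replacement changes the speed by $O(\varepsilon)$ in general, and by only $O(\varepsilon^2)$ near a resonance. So Lemma 1 holds for $W_\mu$ as well. In the norm of $X$, Eq. (22) is therefore an analytic family of the form identity plus compact. It lies within $O(|b|+C_\delta\varepsilon)$ of the continuum family, which is equivalent to

$$L_+u_+=\mu u_-,\qquad L_-u_-=\mu u_+ .$$

By (F2), the minimum of $\langle L_+u,u\rangle/\langle L_-^{-1}u,u\rangle$ over antiperiodic functions is a negative number $-\vartheta^2$. Hence $\mu=i\vartheta$ is an isolated eigenvalue of the continuum problem. This is the standard instability of the dn wave under period doubling [6].

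Its eigenfunction is analytic, so it belongs to the weighted space when $a$ is small. By the operator version of Rouché's theorem [22], Eq. (22) has an eigenvalue within $\vartheta/2$ of $i\vartheta$ when $b_0$ and $\varepsilon$ are small. ∎

## V. Discussion and conclusion

Elliptic Davydov solitons do not depend on the continuum or adiabatic approximations. All three Jacobi families persist as exact solutions of the discrete coupled system, for any attractive exciton-exciton coupling. Their speed tends to $2\beta\sin q$ sites per unit time, and so remains finite as the envelope broadens. Dark sn trains occur at subsonic speed whenever $\cos q<0$, and do not require the supersonic regime invoked in Ref. [5].

A moving dn train has infinitely many positive and negative energy directions in the co-moving description. Even so, it is spectrally stable at all but an exponentially small set of admissible speeds. The reason is that a small change of speed shifts the frequency of each mode in proportion to its wave number, which detunes every collision that could cause growth. This stability concerns one pulse per period. Two identical pulses on a ring of twice the length are unstable.

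The proofs also apply to the adiabatic equation of Ref. [5], after omitting the phonon rows and putting $W=2\gamma_1\cos s+\gamma_2$. In particular, they cover the cubic discrete NLS equation.

Several questions remain. The threshold $N_0$ is not explicit, and the modulus is fixed as $N$ grows, so the theorems make no claim about short helices or isolated solitons. Theorem 2 concerns the linearized dynamics only, and we have not determined whether its exceptional set is nonempty. The stability of the cn and sn trains and the effects of temperature are left for future work.

## References

1. A. S. Davydov, J. Theor. Biol. **38**, 559 (1973).
2. A. C. Scott, Phys. Rep. **217**, 1 (1992).
3. A. Mvogo, G. H. Ben-Bolie and T. C. Kofané, Eur. Phys. J. B **86** (2013), doi:10.1140/epjb/e2013-40517-1.
4. C. B. Tabi *et al.*, Eur. Phys. J. B **86** (2013), doi:10.1140/epjb/e2013-40467-6.
5. N. O. Nfor and M. N. Jipdi, arXiv:2305.07127.
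6. J. Angulo Pava, J. Differential Equations **235**, 1 (2007).
7. S. Gustafson, S. Le Coz and T.-P. Tsai, arXiv:1606.04215.
8. J. Angulo Pava and C. Banquet Brango, arXiv:1011.3453.
9. S. Hakkaev, M. Stanislavova and A. G. Stefanov, arXiv:2303.12778.
10. I. V. Barashenkov and F. S. Smuts, arXiv:2603.08748.
11. M. Fečkan and V. M. Rothos, arXiv:0909.1833.
12. C. García-Azpeitia, arXiv:1508.00832.
13. D. Hennig, arXiv:1707.08947.
14. J. Gómez-Gardeñes, L. M. Floría, M. Peyrard and A. R. Bishop, Chaos **14**, 1130 (2004).
15. G. Friesecke and A. Mikikits-Leitner, arXiv:1208.2805.
16. J. Bernier and E. Faou, arXiv:1805.03578.
17. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
18. G. Friesecke and R. L. Pego, Nonlinearity **12**, 1601 (1999).
19. R. S. MacKay, in *Nonlinear Phenomena and Chaos*, edited by S. Sarkar (Adam Hilger, 1986).
20. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.
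21. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
22. I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).
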